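\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ident}{\mathbf 1}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[The second critical parameter of spread-out models]
{Approximating the second critical parameter\\ of spread-out models on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a nonamenable group, we join any two elements at word distance at most $R$
and denote by $\Lambda_R$ the norm of the resulting adjacency operator.
Branching random walk gives the lower bound $1/\Lambda_R$ for the uniqueness
threshold $p_u$ of bond percolation and for the strong survival threshold
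$\lambda_s$ of the contact process. We prove that this bound is asymptotically
exact as $R\to\infty$, with a polynomially small relative error, on a class of
groups which contains hyperbolic groups, right-angled Artin and Coxeter groups,
$\widetilde A_2$-groups and their products (for $p_u$ the group has to be
one-ended). In particular, on every one-ended hyperbolic group $p_u$ is of order
$\sqrt{p_c}/\log(1/p_c)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Percolation and the contact process describe an infection which travels along the
edges of a graph. In the first model each edge gets a single chance to transmit it;
in the second one vertices recover and may be infected again. On a nonamenable
graph one expects two phase transitions. At the first one the infection becomes
able to escape to infinity. At the second one the infinite clusters merge, or the
infection starts coming back to its origin forever. The first transition is well
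approximated by a branching process when the range of the infection is large.
This paper is about the second one.

More precisely, let $\Gamma$ be an infinite group with a finite symmetric generating
set, let $d$ be the word metric and let $v_R$ be the number of points in a ball of
radius $R$. The \emph{spread-out graph} $X_R$ has vertex set $\Gamma$, and $x,y$ are
neighbours when $1\le d(x,y)\le R$; thus $X_1$ is the Cayley graph. In Bernoulli
bond percolation each edge is open with probability $p$, independently. In the
contact process an infected vertex recovers at rate $1$ and infects each neighbour
at rate $\lambda$; we start it with only the identity $o$ infected. Besides the
usual critical probability $p_c(X_R)$, we consider
\[
\begin{split}
p_u(X_R)&:=\inf\{p:\ \text{a.s.\ there is exactly one infinite open cluster}\},\\
\lambda_s(X_R)&:=\inf\{\lambda:\ \Prob(o\text{ is infected at arbitrarily large times})>0\}.
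\end{split}
\]

On $\Z^d$, $d\ge2$, one has $p_c(X_R)\sim1/v_R$ by Penrose \cite{Pen} (see also
\cite{BJR}, and \cite{BDS} for the contact process). Spanos and Tointon \cite{ST}
extended this to transitive graphs of superlinear polynomial growth, and Hartarsky,
Severo and Teixeira \cite{HST} bounded $p_c$ by a constant over the degree on all
transitive graphs of superlinear growth. For the second transition the natural
approximation is the threshold for local survival of the branching random walk
(BRW). It equals $1/\Lambda_R$, where $\Lambda_R$ is the norm on $\ell^2(\Gamma)$ of
the adjacency operator of $X_R$ (see \cite{PS}). The inequality
$p_u\ge1/\Lambda_R$ goes back to Benjamini and Schramm \cite{BS}. Bounds of this
kind are a standard way to show that $p_c<p_u$, see for instance \cite{PSN} and, in
the continuum, \cite{Dic}. Upper bounds are scarcer; the basic one, due to Babson and
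Benjamini \cite{BB}, is that $p_u<1$ on finitely presented one-ended groups.
Hutchcroft \cite[Section 6]{Hut} raised the question of when the uniqueness
transition behaves like the transition of the BRW, and in particular of when $p_u$
equals the $\ell^2$-boundedness threshold $p_{2\to2}$.

We ask whether the BRW locates the second transition in the spread-out limit. As far
as we know, this had not been decided for any nonamenable group. A large degree is
not enough by itself. For the nearest-neighbour contact process on the tree of degree
$q+1$, the BRW value is $1/(2\sqrt q)$, whereas
$\liminf_q\sqrt q\,\lambda_s\ge2-\sqrt2$ (Pemantle \cite{Pem}; see Fernley
\cite{Fer} for the asymptotics in that regime).

Our answer is positive for the nonamenable groups which satisfy two assumptions,
stated in Section~\ref{sec:def}. For these groups there is $\kappa>0$ such that, for
all large $R$,
\[
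1\le\Lambda_R\,\lambda_s(X_R)\le1+R^{-\kappa}
\qquad\text{and}\qquad
1\le\Lambda_R\,p_u(X_R)\le1+R^{-\kappa},
\]
the latter when the group is also finitely presented and one-ended
(Theorems~\ref{th:contact} and~\ref{th:pu}). One end is necessary, since otherwise
$p_u(X_R)=1$. The assumptions hold for every word metric on a hyperbolic group, and
in the one-ended case we obtain
\[
p_c(X_R)\sim\frac1{v_R},\qquad p_u(X_R)\asymp\frac1{R\sqrt{v_R}}.
\]

The paper is arranged as follows. Section~\ref{sec:def} contains the notation, the
assumptions and the quoted results. In Section~\ref{sec:paths} we count closed paths
and show that, slightly above the BRW threshold, many of them never come close to
themselves. In Section~\ref{sec:comparison} we turn these closed paths into almost
independent connections between neighbours of $X_1$. Sections~\ref{sec:pu}
and~\ref{sec:contact} treat $p_u$ and $\lambda_s$. In Section~\ref{sec:examples} we
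check the assumptions for several classes of groups and compute some thresholds.
Open questions are listed in Section~\ref{sec:final}.

\section{Terminology and assumptions}\label{sec:def}

We write $|x|=d(o,x)$, so that $d(x,y)=|x^{-1}y|$, and $B_k=\{x:|x|\le k\}$,
$v_k=|B_k|$. The growth rate is $h:=\lim_k k^{-1}\log v_k$. By submultiplicativity,
$v_k\ge e^{hk}$. The group is \emph{nonamenable} if there is $\iota>0$ such that
every finite set $W$ has at least $\iota|W|$ neighbours in $X_1$ outside $W$. In
this case
\begin{equation}\label{eq:expansion}
v_{k+1}\ge(1+\iota)v_k\quad\text{for all }k\ge0,
\end{equation}
and $h>0$. The group is \emph{one-ended} if deleting finitely many edges of $X_1$
always leaves exactly one infinite component.

Convolution is $(f*g)(x)=\sum_yf(y)g(y^{-1}x)$. We denote by $\|\cdot\|$ the norm of
$\ell^2(\Gamma)$ and put $\|f\|_*:=\sup\{\|f*g\|:\|g\|\le1\}$. If $f$ is real,
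finitely supported and symmetric (that is, $f(x^{-1})=f(x)$), then left and right
convolution by $f$ are self-adjoint operators of norm $\|f\|_*$. In particular
$\Lambda_R=\|a_R\|_*$, where $a_R$ is the indicator of $B_R\setminus\{o\}$. Note also
that $(\ident_{B_k}*\ident_{B_l})(x)=|B_k\cap xB_l|$.

Our assumptions are that, for some positive constants $C_0$ and $b$,
\begin{enumerate}
\item[(H1)] $\|f\|_*\le C_0(1+k)^b\|f\|$ whenever $f$ is supported in $B_k$;
\item[(H2)] $|B_k\cap xB_l|\le C_0(1+k+l)^b\,e^{h(k+l-|x|)/2}$ for all $k,l\ge0$ and
$x\in\Gamma$.
\end{enumerate}
Condition (H1) is the \emph{rapid decay} property \cite{Jol}. Condition (H2) says
that, up to a polynomial factor, two balls intersect as they do in a tree.

In Sections~\ref{sec:paths}--\ref{sec:contact} the group is nonamenable and satisfies
(H1) and (H2). The positive constants $c,C,C_1$ depend only on the group and its
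generators, and every statement is meant for all sufficiently large $R$. We fix
\begin{equation}\label{eq:parameters}
\kappa:=\frac1{5+6b},\qquad p:=\frac{1+R^{-\kappa}}{\Lambda_R},\qquad
r:=\lceil R^{3\kappa}\rceil,\qquad Q:=R^{10}.
\end{equation}

We shall use three known facts.
\begin{enumerate}
\item[(F1)] (Janson's inequality, \cite[Theorem 2.18]{JLR}.) Let $E_1,\dots,E_N$ be
distinct finite sets of edges in a Bernoulli percolation. Put
$\mu=\sum_i\Prob(E_i\text{ is open})$, and let $\Delta$ be the sum of
$\Prob(E_i\cup E_j\text{ is open})$ over the ordered pairs $i\ne j$ with
$E_i\cap E_j\neq\emptyset$. Then the probability that no $E_i$ is entirely open is at
most $e^{-\mu+\Delta/2}$.
\item[(F2)] (Lyons and Schramm, \cite[Theorem 4.1]{LS}.) If Bernoulli percolation on
a Cayley graph satisfies $\inf_{x,y}\Prob(x\leftrightarrow y)>0$, then a.s.\ it has
exactly one infinite cluster.
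\item[(F3)] (\cite{LSS} and \cite[Theorems B24 and B26]{Lig}.) Consider a bond
percolation on the oriented graph $(i,j)\to(i\pm1,j+1)$ on $\Z\times\N$, with a fixed
finite range of dependence. If every edge is open with probability sufficiently close
to $1$, then with positive probability $(0,0)$ is joined to infinitely many vertices
$(0,j)$.
\end{enumerate}

\section{Closed paths}\label{sec:paths}

Let $u:=p\,a_R$ and let $u_j$ be its $j$-th convolution power, with $u_0=\delta_o$.
Thus $u_j(x)$ is $p^j$ times the number of paths of length $j$ from $o$ to $x$ in
$X_R$. It is the mean number of particles at $x$ in generation $j$ of the BRW. Each
$u_j$ is symmetric. We put
\[
m_j:=\|u_j\|^2=u_{2j}(o).
\]
Since $\|u\|_*\le2$ we have $m_{j+1}\le4m_j$. Moreover
$m_j=\langle u_{j-1},u_{j+1}\rangle\le(m_{j-1}m_{j+1})^{1/2}$, so the sequence is
log-convex and
\begin{equation}\label{eq:logconvex}
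m_im_j\le m_1m_{i+j-1}\qquad\text{for all }i,j\ge1.
\end{equation}

The first lemma shows that immediate backtracking has negligible weight. This is what
distinguishes $X_R$ from a tree of large degree. It is close in spirit to Nica's lower
bound on the degree of rapid decay \cite{Nic1}.

\begin{lem}\label{lem:norm}
We have $\Lambda_R^2\ge cRv_R$. Consequently $m_1\le C/R$ and $p\le Ce^{-hR/2}$.
\end{lem}

\begin{proof}
Let $J:=\ident_{B_R}*\ident_{B_R}$. Then $J(x)=|B_R\cap xB_R|$, and this is also the
number of pairs $(y,z)\in B_R^2$ with $y^{-1}z=x$. Fix $0\le j<R$ and assign to each
point of $B_R$ a point of $B_{R-j}$ at distance at most $j$. By the Cauchy--Schwarz
inequality, at least $v_R^2/v_{R-j}$ ordered pairs are assigned the same point. Hence
\[
\sum_{|x|\le2j}J(x)\ge v_R^2/v_{R-j}.
\]
If $|x|\le2j$, some point is within distance $j$ of both $o$ and $x$, and the ball of
radius $R-j$ around it lies in $B_R\cap xB_R$. So $J(x)\ge v_{R-j}$. Telescoping, for
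every $x$,
\[
J(x)\ge\sum_{j=0}^{R-1}(v_{R-j}-v_{R-j-1})\ident_{\{|x|\le2j\}}.
\]
Multiply by $J(x)$, sum over $x$ and use \eqref{eq:expansion}:
\[
\|J\|^2\ge v_R^2\sum_{j=0}^{R-1}\Big(1-\frac{v_{R-j-1}}{v_{R-j}}\Big)
\ge\frac{\iota}{1+\iota}\,Rv_R^2 .
\]
On the other hand $\|J\|^2\le(\Lambda_R+1)^2v_R$. This proves the first claim. The
other two follow from $m_1=p^2(v_R-1)$ and $v_R\ge e^{hR}$.
\end{proof}

Next we choose the length of our paths.

\begin{lem}\label{lem:length}
Let $\ell:=\min\{j:m_j\ge Q\}$ and $n:=2\ell$. Then $4\le n\le R^{2\kappa}$.
\end{lem}

\begin{proof}
We have $m_0=1$ and $m_1<Q$, so $\ell\ge2$. The function $u_j$ is supported in
$B_{jR}$. By self-adjointness and (H1),
\[
(1+R^{-\kappa})^j=\|u\|_*^j=\|u_j\|_*\le C_0(1+jR)^b\,m_j^{1/2}.
\]
For $j=\lfloor R^{2\kappa}/2\rfloor$ the left-hand side is at least
$\exp(cR^\kappa)$, hence $m_j\ge Q$.
\end{proof}

From now on $\ell$ and $n$ are as in Lemma~\ref{lem:length}. Closed paths of length $n$
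have a large total weight. In contrast, paths between distant points have a very small
one, even if we let them make one additional free step in $X_1$.

\begin{lem}\label{lem:decay}
Let $\eta:=\exp(-R^{5\kappa/2})$. If $i,j\ge0$, $i+j\le n$ and $|x|\ge r$, then
\[
u_{i+j}(x)\le(u_i*\ident_{B_1}*u_j)(x)\le\eta.
\]
\end{lem}

\begin{proof}
The first inequality holds because $o\in B_1$. Let $\xi(x):=e^{-h|x|/2}$, and let $f$
be supported in $B_{R^2}$ with $0\le f\le N\xi$. By (H2) and Lemma~\ref{lem:norm}, for
every $x$,
\[
(f*u)(x)\le pN\sum_{k=0}^{R^2}e^{-hk/2}\,|B_k\cap xB_R|\le R^{C_1}N\xi(x).
\]
Also $f*\ident_{B_1}\le v_1e^{h/2}N\xi\le R^{C_1}N\xi$. Start from $\delta_o\le\xi$ and
apply these two bounds at most $n+1$ times in total; this is allowed since
$nR+1\le R^2$. For $|x|\ge r$ we get
\[
(u_i*\ident_{B_1}*u_j)(x)\le\exp\big(C_1(R^{2\kappa}+1)\log R-hR^{3\kappa}/2\big)\le\eta.
\qedhere
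\]
\end{proof}

\begin{lem}\label{lem:close}
For $1\le l\le n-1$ we have
$\displaystyle\sum_{|x|\le r}u_l(x)u_{n-l}(x)\le Cr^{2b}Q/R$.
\end{lem}

\begin{proof}
Let $f_l:=u_l\ident_{B_r}$, $i=\lfloor l/2\rfloor$ and $i'=\lceil l/2\rceil$. By (H1),
\[
\|f_l\|^2=\langle f_l,u_i*u_{i'}\rangle=\langle f_l*u_{i'},u_i\rangle
\le\|f_l\|_*\,(m_im_{i'})^{1/2}\le Cr^b\|f_l\|\,m_i .
\]
Therefore
\begin{equation}\label{eq:local}
\|f_l\|\le Cr^b\,m_{\lfloor l/2\rfloor}.
\end{equation}
The sum in the statement is at most $\|f_l\|\,\|f_{n-l}\|$.

Suppose that $2\le l\le n-2$ and let $j=\lfloor(n-l)/2\rfloor$. Then $i,j\ge1$ and
$i+j-1<\ell$. By \eqref{eq:logconvex}, Lemma~\ref{lem:norm} and the minimality of
$\ell$, we have $m_im_j\le CQ/R$, and \eqref{eq:local} gives the claim.

If $l=1$ or $l=n-1$, then \eqref{eq:local} gives
$\|f_{n-1}\|\le Cr^bm_{\ell-1}\le Cr^bQ$. Moreover $\|f_1\|\le p\,v_1^{r/2}\le1/R$,
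because $r=o(R)$ and $p\le Ce^{-hR/2}$.
\end{proof}

Let $\cL$ be the set of closed paths $(x_0,\dots,x_n)$ in $X_R$ such that
\[
x_0=x_n=o,\qquad |x_1|,|x_{n-1}|\le R-1,\qquad
d(x_i,x_j)>r\ \text{ for }0\le i<j\le n-1 .
\]

\begin{lem}\label{lem:loops}
We have $p^n|\cL|\ge Q/(2v_1^2)$.
\end{lem}

\begin{proof}
Give weight $p^n$ to each closed path of length $n$ at $o$, and let $u':=p\,a_{R-1}$.
The paths with $|x_1|,|x_{n-1}|\le R-1$ have total weight
\[
(u'*u_{n-2}*u')(o)=\|u'*u_{\ell-1}\|^2 .
\]
Since $a_R\le\sum_{s\in B_1}\delta_s*a_{R-1}$, we have
$u_\ell\le\sum_{s\in B_1}\delta_s*u'*u_{\ell-1}$. Translations preserve the norm, so the
above weight is at least $m_\ell/v_1^2\ge Q/v_1^2$.

Now fix $0\le i<j\le n-1$. Restarting a closed path from its $i$-th vertex and
multiplying it on the left by $x_i^{-1}$ is a bijection of the set of closed paths at
$o$. Hence the closed paths with $d(x_i,x_j)\le r$ have total weight
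$\sum_{|x|\le r}u_{j-i}(x)u_{n-j+i}(x)$. By Lemma~\ref{lem:close}, removing them for
all pairs $i<j$ costs at most
\[
Cn^2r^{2b}Q/R\le CR^{4\kappa+6b\kappa-1}Q=CR^{-\kappa}Q.\qedhere
\]
\end{proof}

\section{The comparison with a nearest-neighbour percolation}\label{sec:comparison}

Let $x,y$ be neighbours in $X_1$. A \emph{detour} from $x$ to $y$ is a sequence
\[
(x,\,xx_1,\,\dots,\,xx_{n-1},\,y),\qquad(x_0,\dots,x_n)\in\cL .
\]
We call $x,y$ its \emph{ends} and the other vertices \emph{inner}. Let $\cD(x,y)$ be the
set of these detours, and let $\cD$ be the union of the sets $\cD(x,y)$ over all ordered
pairs of neighbours. Both upper bounds are proved in three steps. The first two are
common to the two models.

\begin{step}\label{st:many}
Each detour is a self-avoiding path of length $n$ in $X_R$. Any two of its vertices,
except for the two ends, are at distance at least $r$. Moreover
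$p^n|\cD(x,y)|\ge Q/(2v_1^2)$.
\end{step}

Indeed, replacing the last vertex $x$ by $y$ changes distances by at most $1$, and
$|x_{n-1}|\le R-1$. The last claim is Lemma~\ref{lem:loops}.

For $\gamma,\gamma'\in\cD$ let $|\gamma'\setminus\gamma|$ be the number of unoriented
edges of $\gamma'$ which are not edges of $\gamma$. We say that $\gamma'$
\emph{overlaps} $\gamma$ if $|\gamma'\setminus\gamma|\ge1$ and the two detours have at
least two common vertices, at least one of which is inner for $\gamma'$. Their ends need
not be the same.

\begin{step}\label{st:overlap}
For every $\gamma\in\cD$,
\[
\sum_{\gamma'\in\cD:\ \gamma'\text{ overlaps }\gamma}(np)^{|\gamma'\setminus\gamma|}\le1 .
\]
\end{step}

\begin{proof}
The \emph{pattern} of $\gamma'$ records, for each $i\in\{0,\dots,n\}$, whether
$\gamma'_i$ is a vertex of $\gamma$ and, if so, which one. There are at most
$(n+2)^{n+1}$ patterns. Fix the pattern of an overlapping detour. Let $i_1<\dots<i_k$ be
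the positions of the common vertices and let $z_1,\dots,z_k$ be these vertices. We have
$k\ge2$, and at least one position is different from $0$ and $n$.

A detour with this pattern is determined by its \emph{middle pieces}, from $z_t$ to
$z_{t+1}$ for $1\le t<k$, and by its \emph{outer piece}. The latter goes from $z_k$ to
$\gamma'_n$, makes one step in $X_1$ to $\gamma'_0$, and then goes to $z_1$. We bound the
sum of $p^{|\gamma'\setminus\gamma|}$ over the detours with this pattern by summing over
each piece separately.

A middle piece which is a single edge of $\gamma$ contributes a factor $1$. No other
middle piece contains an edge of $\gamma$, so each of them contributes at most
$u_{i_{t+1}-i_t}(z_t^{-1}z_{t+1})$. Since $(i_t,i_{t+1})\ne(0,n)$, Step~\ref{st:many}
gives $d(z_t,z_{t+1})\ge r$. By Lemma~\ref{lem:decay} this factor is at most $\eta$.

If $(i_1,i_k)=(0,n)$, the outer piece contains no edge of $\gamma'$ and contributes $1$.
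Otherwise $d(z_k,z_1)\ge r$. Every edge of $\gamma'$ in the outer piece has an endpoint
outside $\gamma$, so this piece contributes at most
\[
(u_{n-i_k}*\ident_{B_1}*u_{i_1})(z_k^{-1}z_1)\le\eta .
\]

Since $|\gamma'\setminus\gamma|\ge1$, at least one factor is at most $\eta$, and all the
others are at most $1$. Thus the sum in the statement is at most $n^n(n+2)^{n+1}\eta$.
This tends to $0$, because $n\le R^{2\kappa}$.
\end{proof}

\begin{step}\label{st:comparison}
Neighbours of $X_1$ communicate through a detour with probability close to $1$, and with
enough independence for a contour argument.
\end{step}

The precise form of Step~\ref{st:comparison} depends on the model. For percolation it is
Lemma~\ref{lem:good}, which we combine with the structure of cutsets in $X_1$. For the
contact process it is Lemma~\ref{lem:transmit}, which we combine with an oriented
percolation along a geodesic. This last way of deducing strong survival is the one used
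by Bertacchi and Zucca \cite{BZ} for BRWs with a bounded number of particles per site.

\section{Approximation of $p_u$ by $1/\Lambda_R$}\label{sec:pu}

Consider percolation on $X_R$ with the parameter $p$ of \eqref{eq:parameters}. An edge
$\{x,y\}$ of $X_1$ is \emph{good} if some detour in $\cD(x,y)\cup\cD(y,x)$ is open, and
\emph{bad} otherwise.

\begin{lem}\label{lem:good}
Let $\theta:=\exp(-Q/(4v_1^2))$. For every finite set $F$ of edges of $X_1$,
\[
\Prob(\text{all the edges of $F$ are bad})\le\theta^{|F|}.
\]
\end{lem}

\begin{proof}
Give each edge of $F$ one orientation $(x,y)$, and consider the union of the
corresponding sets $\cD(x,y)$. The edge set of a self-avoiding path determines the path
up to reversal, so these detours have distinct edge sets. We apply (F1) to them. By
Step~\ref{st:many}, $\mu\ge|F|Q/(2v_1^2)$. If $\gamma'\neq\gamma$ shares an edge with
$\gamma$, then $\gamma'$ overlaps $\gamma$, since every edge of $\gamma'$ has an inner
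endpoint. The probability that both are open is $p^np^{|\gamma'\setminus\gamma|}$. Hence
$\Delta\le\mu$ by Step~\ref{st:overlap}, and (F1) gives the bound $e^{-\mu/2}$.
\end{proof}

The next lemma is due to Babson and Benjamini \cite{BB}. We recall Tim\'ar's proof
\cite{Tim}.

\begin{lem}\label{lem:cutset}
Suppose that $\Gamma$ has a finite presentation on the given generators. Call two edges
of $X_1$ \emph{close} if they lie on a common cycle labelled by a relator. Then every
minimal set of edges separating two vertices is connected for this relation.
\end{lem}

\begin{proof}
Let $\Pi$ be a minimal set separating $x$ from $y$. Suppose that it splits into nonempty
parts $\Pi_1,\Pi_2$ such that no relator cycle meets both. By minimality there are paths
$P_1,P_2$ from $x$ to $y$, with $P_1$ avoiding $\Pi_2$ and $P_2$ avoiding $\Pi_1$. Modulo
$2$, $P_1+P_2$ is a finite sum of relator cycles. Write this sum as $\Sigma_1+\Sigma_2$,
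where $\Sigma_1$ collects the cycles which meet $\Pi_1$. The edge set
$P_1+\Sigma_1=P_2+\Sigma_2$ avoids both $\Pi_2$ and $\Pi_1$, and its only vertices of odd
degree are $x$ and $y$. So it contains a path from $x$ to $y$, a contradiction.
\end{proof}

\begin{teo}\label{th:pu}
Let $\Gamma$ be a nonamenable, finitely presented, one-ended group, with a word metric
satisfying (H1) and (H2). Then, for all sufficiently large $R$,
\[
\frac1{\Lambda_R}\le p_u(X_R)\le\frac{1+R^{-\kappa}}{\Lambda_R}.
\]
\end{teo}

\begin{proof}
The lower bound is that of \cite{BS}. At a parameter $p'<1/\Lambda_R$, the function
$x\mapsto\Prob(o\leftrightarrow x)$ is bounded by $\sum_j(p'a_R)^{*j}\in\ell^2(\Gamma)$.
If there were a unique infinite cluster, this function would be bounded away from zero by
the Harris inequality.

For the upper bound, let $U_x$ be the cluster of $x$ in the subgraph of $X_1$ made of the
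good edges. All the vertices of $U_x$ belong to the same open cluster of $X_R$. At most
$C^k$ connected subsets of $X_1$ with $k$ vertices contain $x$, and each of them has at
least $\iota k$ boundary edges. Since $\theta\to0$ as $R\to\infty$, Lemma~\ref{lem:good}
gives
\begin{equation}\label{eq:finite}
\Prob(|U_x|<\infty)\le\sum_{k\ge1}C^k\theta^{\iota k}\le\frac14 .
\end{equation}

Suppose that $U_x$ and $U_y$ are distinct and infinite. Let $V$ be the component of $y$ in
$X_1\setminus U_x$, and let $\Pi$ be the set of edges between $V$ and its complement. Each
edge of $\Pi$ has exactly one endpoint in $U_x$, hence it is bad. Both $V$ and its
complement are connected and infinite. Therefore $\Pi$ is a minimal set separating $x$
from $y$, and it is infinite because $\Gamma$ is one-ended. Each edge is close to at most
$C$ others. By Lemma~\ref{lem:cutset} there is an infinite sequence of distinct bad edges,
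each close to the next one. The probability that such a sequence of length $k$ starts at a
given edge is at most $(C\theta)^k$, which tends to $0$ as $k\to\infty$. Thus a.s.\ there
is at most one infinite cluster of good edges.

Together with \eqref{eq:finite}, this shows that $\Prob(x\leftrightarrow y)\ge1/2$ for all
$x,y$. By (F2) the infinite open cluster of $X_R$ is unique, so $p_u(X_R)\le p$.
\end{proof}

Recall from \cite{Hut} that $p_{2\to2}$ is the supremum of the parameters at which the
matrix $(\Prob(x\leftrightarrow y))_{x,y}$ is bounded on $\ell^2$.

\begin{cor}\label{cor:ratio}
Under the hypotheses of Theorem~\ref{th:pu},
$p_u(X_R)/p_{2\to2}(X_R)\to1$ and $v_R\,p_c(X_R)\to1$ as $R\to\infty$.
\end{cor}

\begin{proof}
The argument for the lower bound in Theorem~\ref{th:pu} shows that
$1/\Lambda_R\le p_{2\to2}\le p_u$. For the second claim, a finite set $W$ has at least
$(v_R-1-\Lambda_R)|W|$ boundary edges in $X_R$. By \cite[Theorem 2]{BS} and the trivial
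bound in terms of the degree, $1/v_R\le p_c(X_R)\le1/(v_R-\Lambda_R)$. Finally
$\Lambda_R=o(v_R)$ by (H1).
\end{proof}

\section{Approximation of $\lambda_s$ by $1/\Lambda_R$}\label{sec:contact}

We use the graphical construction of the contact process on $X_R$ with $\lambda=p$. Each
vertex carries a Poisson process of recovery marks of rate $1$, and each oriented edge
carries a Poisson process of arrows of rate $p$. For neighbours $x,y$ of $X_1$ and
$j\in\N$, let $G_j(x,y)$ be the event that an infection path goes from $(x,jn)$ to
$(y,(j+1)n)$ following a detour of $\cD(x,y)$.

\begin{lem}\label{lem:transmit}
We have $\Prob(G_j(x,y))\ge1-3R^{-3}$.
\end{lem}

\begin{proof}
We may take $j=0$. Let $\delta:=R^{-3}$. For $\gamma\in\cD(x,y)$ let $E_\gamma$ be the
event that
\begin{itemize}
\item for $1\le i\le n$, there is exactly one arrow from $\gamma_{i-1}$ to $\gamma_i$
during $[0,n]$, at a time $t_i$;
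\item $t_1<\dots<t_n$, with $t_1\le\delta$ and $t_n\ge n-\delta$;
\item for $1\le i<n$, there is no recovery mark at $\gamma_i$ during $[t_i,t_{i+1}]$.
\end{itemize}
Integrating over $t_2,\dots,t_{n-1}$ and using Stirling's formula and $pn^2\le1$, we get
\[
\Prob(E_\gamma)=p^ne^{-pn^2}\int_0^\delta\!\int_{n-\delta}^n
e^{-(t_n-t_1)}\frac{(t_n-t_1)^{n-2}}{(n-2)!}\,dt_n\,dt_1
\ge\frac{c\,p^n\delta^2}{\sqrt n}.
\]
Let $Z$ be the number of events $E_\gamma$ which occur. By Step~\ref{st:many},
$\E Z\ge cR^{4-\kappa}\ge2R^3$.

If $\gamma,\gamma'\in\cD(x,y)$ have no inner vertex in common, then $E_\gamma$ and
$E_{\gamma'}$ involve different Poisson processes and are independent. If they have one and
$\gamma'\ne\gamma$, then $\gamma'$ overlaps $\gamma$. In this case we only retain that
$E_{\gamma'}$ requires an arrow on each edge of $\gamma'$ which is not in $\gamma$:
\[
\Prob(E_\gamma\cap E_{\gamma'})\le\Prob(E_\gamma)\,(np)^{|\gamma'\setminus\gamma|}.
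\]
By Step~\ref{st:overlap}, $\mathrm{Var}(Z)\le2\E Z$, so $\Prob(Z=0)\le2/\E Z\le R^{-3}$.
The event $G_0(x,y)$ occurs if $Z>0$, there is no recovery mark at $x$ during $[0,\delta]$
and there is none at $y$ during $[n-\delta,n]$. The last two conditions fail with
probability at most $2\delta$.
\end{proof}

\begin{teo}\label{th:contact}
Let $\Gamma$ be a nonamenable group with a word metric satisfying (H1) and (H2). Then, for
all sufficiently large $R$,
\[
\frac1{\Lambda_R}\le\lambda_s(X_R)\le\frac{1+R^{-\kappa}}{\Lambda_R}.
\]
\end{teo}

\begin{proof}
By comparison with the BRW, the probability that $o$ is infected at time $t$ is at most
\[
e^{-t}\sum_{j\ge0}\frac{(\lambda t)^j}{j!}\,a_R^{*j}(o)\le e^{-(1-\lambda\Lambda_R)t}.
\]
By the strong Markov property, the probability that $o$ is infected at some time in
$[k-1,k]$ is at most $e$ times the probability that it is infected at time $k$. If
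$\lambda<1/\Lambda_R$, the Borel--Cantelli lemma excludes strong survival.

Now let $\lambda=p$. Since $X_1$ is infinite, locally finite and transitive, it contains a
two-sided geodesic $(y_i)_{i\in\Z}$. Put $K:=R^2$. For $\sigma=\pm1$, declare the edge
$(i,j)\to(i+\sigma,j+1)$ of $\Z\times\N$ open if all the events
\[
G_{jK+k}\big(y_{iK+\sigma k},\,y_{iK+\sigma(k+1)}\big),\qquad0\le k<K,
\]
occur. In that case an infection path joins $(y_{iK},jKn)$ to
$(y_{(i+\sigma)K},(j+1)Kn)$. By Lemma~\ref{lem:transmit}, each edge is open with
probability at least $1-3/R$. Its state depends only on the marks and arrows in the time
interval $[jKn,(j+1)Kn]$ within distance $K+nR\le2K$ of $y_{iK}$. As
$d(y_{iK},y_{i'K})=K|i-i'|$, the range of dependence is bounded uniformly in $R$. By (F3),
with positive probability $y_0$ is infected at arbitrarily large times in the process
started from $y_0$. Hence $\lambda_s(X_R)\le p$.
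\end{proof}

\section{Hyperbolic groups and other examples}\label{sec:examples}

An \emph{$\widetilde A_2$-group} is a group which acts simply transitively, by
type-rotating automorphisms, on the vertices of a thick, locally finite building of type
$\widetilde A_2$. Its standard Cayley graph is the $1$-skeleton of the building. The
counting by medians in the next proof is classical; see \cite{CR} and \cite{Nic3}.

\begin{lem}\label{lem:examples}
Conditions (H1) and (H2) hold for
\begin{enumerate}
\item hyperbolic groups and groups of polynomial growth, with any finite generating set;
\item right-angled Artin and Coxeter groups, with the standard generators;
\item $\widetilde A_2$-groups, with the standard generators;
\item finite direct products of these groups, with the union of the generating sets.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (H1) is proved in \cite{Jol,dlH} for (1), in \cite{CR} for (2) and in \cite{RRS}
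for (3). It is preserved by direct products \cite{Jol}. We check (H2), which is trivial in
the case of polynomial growth, where $h=0$.

Hyperbolic groups and the groups in (2) have the following properties, for some
$c_0\ge0$. Let $I(x,y):=\{w:d(x,w)+d(w,y)\le d(x,y)+c_0\}$. Then
\begin{itemize}
\item $I(x,y)\cap I(y,z)\cap I(x,z)\ne\emptyset$ for all $x,y,z$;
\item $|I(x,y)|\le C(1+d(x,y))^C$;
\item $v_k\le C(1+k)^Ce^{hk}$.
\end{itemize}
For hyperbolic groups the first two follow from the thinness of triangles, and the third is
Coornaert's theorem \cite{Coo}. In case (2) the Cayley graph is the $1$-skeleton of a
finite-dimensional CAT(0) cube complex, which gives the first two with $c_0=0$ (see
\cite{CR}). The third holds because the growth series is rational \cite{Chi}. Now let
$z\in B_k\cap xB_l$ and take $w\in I(o,x)\cap I(o,z)\cap I(x,z)$. Then
\[
|x|+2d(w,z)\le|w|+d(w,z)+d(x,w)+d(w,z)\le k+l+2c_0 .
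\]
So $B_k\cap xB_l$ is covered by $|I(o,x)|$ balls of radius $(k+l-|x|)/2+c_0$. It is empty
unless $|x|\le k+l$, and (H2) follows.

In case (3), let $q$ be the order of the building. The sphere of radius $k$ is partitioned
into sets $S_{i,j}$ with $i+j=k$ and $|S_{i,j}|\asymp q^{2k}$, and the linear span of their
indicators is closed under convolution \cite{CM}. Thus $h=2\log q$, and
$\ident_{B_k}*\ident_{B_l}$ is constant on each $S_{i,j}$. By (H1),
\[
c\,q^{2|x|}\,|B_k\cap xB_l|^2\le\|\ident_{B_k}*\ident_{B_l}\|^2\le C(1+k)^{2b}v_kv_l .
\]
Since $v_k\le C(1+k)q^{2k}$, this gives (H2) after increasing $b$.

Finally, the growth rate of $\Gamma_1\times\Gamma_2$ is $h=\max(h_1,h_2)$. For
$x=(x_1,x_2)$, the set $B_k\cap xB_l$ is covered by the products
$(B_{k_1}\cap x_1B_{l_1})\times(B_{k_2}\cap x_2B_{l_2})$ with $k_1+k_2=k$ and $l_1+l_2=l$.
If such a product is nonempty then $k_i+l_i-|x_i|\ge0$ for $i=1,2$. So we may replace $h_i$
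by $h$ in the bound for each factor, and multiply.
\end{proof}

All these groups are finitely presented. Hence Theorem~\ref{th:contact} applies to those
which are nonamenable, and Theorem~\ref{th:pu} to those which are also one-ended.

\begin{cor}\label{cor:hyperbolic}
Let $\Gamma$ be a non-elementary hyperbolic group with any word metric. As $R\to\infty$,
$\lambda_s(X_R)\asymp R^{-1}e^{-hR/2}$. If $\Gamma$ is one-ended, then
\[
p_u(X_R)\sim\lambda_s(X_R)\asymp\frac1{R\sqrt{v_R}}
\asymp\frac{\sqrt{p_c(X_R)}}{\log(1/p_c(X_R))}.
\]
\end{cor}

\begin{proof}
We have $v_R\asymp e^{hR}$ by \cite{Coo}. By Nica's estimate for the norms of nonnegative
radial functions \cite{Nic2},
$\Lambda_R\asymp\sum_{k=1}^R(k+1)e^{hk/2}\asymp Re^{hR/2}$. It remains to apply
Theorems~\ref{th:pu} and~\ref{th:contact} and Corollary~\ref{cor:ratio}.
\end{proof}

For free groups the constants can be computed.

\begin{cor}\label{cor:free}
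Let $F$ be the free group of rank $N\ge2$ with its free generators, and let $q=2N-1$. As
$R\to\infty$,
\[
\begin{split}
\lambda_s(X_R)&\sim\frac1{1+q^{-1/2}}\,R^{-1}q^{-R/2}\qquad\text{on }F,\\
p_u(X_R)\sim\lambda_s(X_R)&\sim\frac{6(1-q^{-1/2})}{(1-q^{-1})^2}\,R^{-3}q^{-R/2}
\qquad\text{on }F\times F.
\end{split}
\]
\end{cor}

\begin{proof}
Convolution by the indicator of the sphere of radius $k$ in $F$ is a polynomial in the
adjacency operator of the tree, whose spectrum is $[-2\sqrt q,2\sqrt q]$. On this interval
the polynomial attains its maximal modulus at $2\sqrt q$. Its value there is $s_0=1$ for
$k=0$, and $s_k=q^{k/2-1}(q+1+k(q-1))$ for $k\ge1$ (see \cite{Coh}). Hence $\Lambda_R+1$
equals $\sum_{k\le R}s_k$ on $F$, and $\sum_{k+l\le R}s_ks_l$ on $F\times F$. The claims
follow from $s_k\sim(1-q^{-1})kq^{k/2}$ and
$\sum_{k+l=j}s_ks_l\sim(1-q^{-1})^2j^3q^{j/2}/6$.
\end{proof}

\section{Final remarks}\label{sec:final}

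Our results do not cover all nonamenable groups. Lemma~\ref{lem:norm} uses only
nonamenability. Rapid decay enters in Lemmas~\ref{lem:length} and~\ref{lem:close}, and (H2)
only in Lemma~\ref{lem:decay}. We have not tried to optimize $\kappa$. The following
questions are left open.
\begin{itemize}
\item Does $\Lambda_R\,p_u(X_R)\to1$ hold on every finitely presented one-ended nonamenable
group, and $\Lambda_R\,\lambda_s(X_R)\to1$ on every nonamenable group?
\item What is the exact order of $\Lambda_R\,p_u(X_R)-1$ on a one-ended hyperbolic group?
\item By Corollary~\ref{cor:ratio}, $p_u(X_R)$ and $p_{2\to2}(X_R)$ agree asymptotically. For
which groups are they equal when $R$ is large?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BB} E.~Babson, I.~Benjamini, Cut sets and normed cohomology with applications to
percolation, Proc.~Amer.~Math.~Soc.~\textbf{127} (1999), 589--597.

\bibitem{BS} I.~Benjamini, O.~Schramm, Percolation beyond $\Z^d$, many questions and a few
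answers, Electron.~Comm.~Probab.~\textbf{1} (1996), 71--82.

\bibitem{BZ} D.~Bertacchi, F.~Zucca, Approximating critical parameters of branching random
walks, J.~Appl.~Probab.~\textbf{46} (2009), 463--478.

\bibitem{BJR} B.~Bollob\'as, S.~Janson, O.~Riordan, Spread-out percolation in $\mathbb R^d$,
Random Structures Algorithms \textbf{31} (2007), 239--246.

\bibitem{BDS} M.~Bramson, R.~Durrett, G.~Swindle, Statistical mechanics of crabgrass,
Ann.~Probab.~\textbf{17} (1989), 444--481.

\bibitem{CM} D.~I.~Cartwright, W.~M\l otkowski, Harmonic analysis for groups acting on triangle
buildings, J.~Austral.~Math.~Soc.~Ser.~A \textbf{56} (1994), 345--383.

\bibitem{CR} I.~Chatterji, K.~Ruane, Some geometric groups with rapid decay,
Geom.~Funct.~Anal.~\textbf{15} (2005), 311--339.

\bibitem{Chi} I.~M.~Chiswell, The growth series of a graph product, Bull.~London
Math.~Soc.~\textbf{26} (1994), 268--272.

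\bibitem{Coh} J.~M.~Cohen, Operator norms on free groups, Boll.~Un.~Mat.~Ital.~B (6) \textbf{1}
(1982), 1055--1065.

\bibitem{Coo} M.~Coornaert, Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique
au sens de Gromov, Pacific J.~Math.~\textbf{159} (1993), 241--270.

\bibitem{Dic} M.~Dickson, Non-uniqueness phase in hyperbolic marked random connection models
using the spherical transform, arXiv:2412.12854.

\bibitem{Fer} J.~Fernley, The local survival threshold of the contact process on regular and
periodic trees, arXiv:2611.37823.

\bibitem{dlH} P.~de la Harpe, Groupes hyperboliques, alg\`ebres d'op\'erateurs et un
th\'eor\`eme de Jolissaint, C.~R.~Acad.~Sci.~Paris S\'er.~I \textbf{307} (1988), 771--774.

\bibitem{HST} I.~Hartarsky, F.~Severo, A.~Teixeira, Weighted isoperimetry implies percolation,
arXiv:2609.07768.

\bibitem{Hut} T.~Hutchcroft, Percolation on hyperbolic graphs, Geom.~Funct.~Anal.~\textbf{29}
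(2019), 766--810.

\bibitem{JLR} S.~Janson, T.~\L uczak, A.~Ruci\'nski, Random graphs, Wiley, New York, 2000.

\bibitem{Jol} P.~Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups,
Trans.~Amer.~Math.~Soc.~\textbf{317} (1990), 167--196.

\bibitem{Lig} T.~M.~Liggett, Stochastic interacting systems: contact, voter and exclusion
processes, Springer, Berlin, 1999.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann, A.~M.~Stacey, Domination by product measures,
Ann.~Probab.~\textbf{25} (1997), 71--95.

\bibitem{LS} R.~Lyons, O.~Schramm, Indistinguishability of percolation clusters,
Ann.~Probab.~\textbf{27} (1999), 1809--1836.

\bibitem{Nic1} B.~Nica, On the degree of rapid decay, Proc.~Amer.~Math.~Soc.~\textbf{138}
(2010), 2341--2347.

\bibitem{Nic2} B.~Nica, On operator norms for hyperbolic groups, J.~Topol.~Anal.~\textbf{9}
(2017), 291--296.

\bibitem{Nic3} B.~Nica, Norms of spherical averaging operators for some geometric group
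actions, arXiv:2405.08682.

\bibitem{PSN} I.~Pak, T.~Smirnova-Nagnibeda, On non-uniqueness of percolation on nonamenable
Cayley graphs, C.~R.~Acad.~Sci.~Paris S\'er.~I \textbf{330} (2000), 495--500.

\bibitem{Pem} R.~Pemantle, The contact process on trees, Ann.~Probab.~\textbf{20} (1992),
2089--2116.

\bibitem{PS} R.~Pemantle, A.~M.~Stacey, The branching random walk and contact process on
Galton--Watson and nonhomogeneous trees, Ann.~Probab.~\textbf{29} (2001), 1563--1590.

\bibitem{Pen} M.~D.~Penrose, On the spread-out limit for bond and continuum percolation,
Ann.~Appl.~Probab.~\textbf{3} (1993), 253--276.

\bibitem{RRS} J.~Ramagge, G.~Robertson, T.~Steger, A Haagerup inequality for
$\widetilde A_1\times\widetilde A_1$ and $\widetilde A_2$ buildings,
Geom.~Funct.~Anal.~\textbf{8} (1998), 702--731.

\bibitem{ST} P.~Spanos, M.~Tointon, Spread-out percolation on transitive graphs of polynomial
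growth, arXiv:2404.17262.

\bibitem{Tim} \'A.~Tim\'ar, Cutsets in infinite graphs, Combin.~Probab.~Comput.~\textbf{16}
(2007), 159--166.

\end{thebibliography}

\end{document}
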